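\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lin}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
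\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Quantum Dirichlet forms and derivations]{A Short Proof of the Characterization of KMS-Symmetric Quantum Dirichlet Forms by Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vernooij and Wirth characterized the bounded quantum Dirichlet forms as the squares of those derivations that intertwine the modular group with a group $(\cV_s)$ for which $\cV_{-i/2}$ is accretive. In this article we derive their theorem, including uniqueness and the criterion for commutation with the modular operator, from a single identity on universal one-forms. The proof uses only basic modular theory and complex analysis. It needs neither the Christensen--Evans theorem nor the Markov semigroup. We also deduce the representation theorem for unbounded forms.
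\end{abstract}

\maketitle

\section{Introduction}

Derivations have accompanied the study of quantum Markov semigroups since the work of Lindblad \cite{Lin76} and Christensen--Evans \cite{CE79}. A semigroup that is KMS-symmetric with respect to a faithful normal state is encoded by a quadratic form on the standard Hilbert space, its quantum Dirichlet form \cite{Cip97}, and one would like to write this form as $\cE(a)=\norm{\delta(a)}^2$ with a derivation $\delta$. Cipriani and Sauvageot did so for traces \cite{Sau89,CS03}, and Wirth for GNS-symmetric semigroups \cite{Wir22,Wir24}.

Under KMS symmetry alone, the form need not be invariant under the modular group. Park \cite{Par00,Par05} studied forms obtained by averaging squares of inner derivations over this group, and Ko \cite{Ko07} found an integral representation of bounded generators. Vernooij and Wirth constructed a derivation for every quantum Dirichlet form in \cite{VW23}. In \cite{VW26} they determined which bounded derivations occur: The modular group induces a group $(\cV_s)_{s\in\IR}$ on the codomain of $\delta$, and $\cV_{-i/2}$ has to be accretive.

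The proof in \cite{VW26} has several stages. One passes to the generator on the von Neumann algebra, uses the Christensen--Evans theorem to get a bounded functional on the binormal tensor product, and extends its restriction to a hereditary subalgebra to a positive functional. The resulting GNS space is the fiber of a weighted $L^2$ space, on which accretivity is established for the translation group by mollification. The converse has its own argument, and uniqueness is quoted from \cite{VW23}.

In this article we replace these stages by one consequence of the product rule. If $\sum_j x_jy_j=0$ with entire analytic $x_j,y_j$, then the vector $\xi=\sum_j x_j\delta(y_j\Omega)$ satisfies
\begin{equation}\label{eq:intro}
    2\Re\ip{\xi,\cV_{-i/2}\xi}=-\sum_{j,k}\cE(x_k^\ast\Omega x_j,\,y_k\Omega y_j^\ast).
\end{equation}
Positivity of the left side is accretivity. The sum on the right pairs two orthogonal positive matrices, so positivity of the right side is the complete Dirichlet property. Moreover, the residue theorem solves \eqref{eq:intro} for $\norm{\xi}^2$. This proves uniqueness, and taking the solution as the definition of the norm proves existence.

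Several ingredients have been used before. For a single product $xy=0$, the computation behind \eqref{eq:intro} is the one that proves the converse implication in \cite[Theorem 3.9]{VW26}; our observation is that for sums it yields the whole theorem. Completing a bimodule of one-forms is the method of \cite{Sau89,CS03}, and for matrix algebras our inner product is the one from \cite[Section 2]{VW23}, where it is expressed through the $\cV$-transform of the generator. The weight $1/\cosh 2\pi t$ comes from Tomita--Takesaki theory and also appears in \cite{Par00,VW26}.

Working with $\cE$ alone has a second advantage. The argument in \cite{VW26} starts from a bounded generator on the von Neumann algebra, and a bounded form need not have one (Remark \ref{rem:example}). The proof below covers all bounded forms.

Section \ref{sec:prelim} fixes the notation and recalls standard facts. The characterization of bounded forms (Theorem \ref{thm:bdd}) is proved in Section \ref{sec:bdd}. In Section \ref{sec:unbdd} we obtain the representation of unbounded forms (Theorem \ref{thm:unbdd}) by a condensed version of the ultraproduct argument of \cite{VW26}. No result from \cite{Ko07,VW23,VW26} is assumed.

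\section{Preliminaries}\label{sec:prelim}

We fix a von Neumann algebra $M$ in standard form on $L^2(M)$ and a faithful normal state $\phi$, with vector $\Omega\in L^2_+(M)$, modular operator $\Delta$, conjugation $J$ and modular group $\sigma$. Sesquilinear forms are linear in the second argument.

\subsection{Modular theory}

The facts in this subsection can be found in \cite{Ara74,Haa75,Tak03}. A \emph{correspondence} is a Hilbert space with commuting normal unital $\ast$-representations of $M$ and $M^{\mathrm{op}}$, written as left and right multiplication. On $L^2(M)$ these are given by $xay=xJy^\ast Ja$, so that $J(x\Omega y)=y^\ast\Omega x^\ast$ and $\Delta^{it}(x\Omega y)=\sigma_t(x)\Omega\sigma_t(y)$. The injection $\iota\colon M\to L^2(M)$, $\iota(x)=\Delta^{1/4}x\Omega$, is weak$^\ast$-weak continuous and satisfies $J\iota(x)=\iota(x^\ast)$.

Let $\cA$ be the $\ast$-algebra of entire analytic elements for $\sigma$. Its unit ball is strong$^\ast$ dense in that of $M$. The maps $\sigma_z$, $z\in\IC$, are algebra automorphisms of $\cA$ with $\sigma_z(x)^\ast=\sigma_{\bar z}(x^\ast)$. For $x\in\cA$ the function $z\mapsto\sigma_z(x)$ is entire in norm and bounded on horizontal strips, and
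\begin{equation}\label{eq:modular}
    \Omega x=\sigma_{-i/2}(x)\Omega,\qquad \iota(x)=\sigma_{-i/4}(x)\Omega=\Omega\sigma_{i/4}(x).
\end{equation}
In particular, $\cA\Omega=\Omega\cA=\iota(\cA)$, and this space is dense in $L^2(M)$.

The standard form of $M_n(M)$ consists of the $n\times n$ matrices over $L^2(M)$, with actions given by matrix multiplication and $(Ja)_{jk}=Ja_{kj}$. Its positive cone $P_n$ is the closure of $\{X\Omega_nX^\ast\mid X\in M_n(M)\}$, where $\Omega_n=\operatorname{diag}(\Omega,\dots,\Omega)$. Every $a=Ja$ is uniquely a difference $a_+-a_-$ of orthogonal elements of $P_n$. Here $a_+$ is the point of $P_n$ nearest to $a$, and there is a projection $e\in M_n(M)$ with $a_+=ea_+e$ and $a_-=(1-e)a_-(1-e)$.

\subsection{Quantum Dirichlet forms}

Let $L$ be a positive self-adjoint operator in $L^2(M)$. The quadratic form with \emph{generator} $L$ is $\cE(a)=\norm{L^{1/2}a}^2$, with the value $\infty$ outside $\dom(\cE)=\dom(L^{1/2})$. We also write $\cE$ for its polarization, and $\cE^{(n)}(a)=\sum_{j,k}\cE(a_{jk})$ for $n\times n$ matrices $a$. As in \cite{VW26}, we call $\cE$ a \emph{quantum Dirichlet form} if $\cE(\Omega)=0$, $\cE\circ J=\cE$ and $\cE^{(n)}(a_+)\leq\cE^{(n)}(a)$ for all $n$ and all $a=Ja$.

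\subsection{Analytic generators}

Let $(\cV_s)_{s\in\IR}$ be a strongly continuous group on a Hilbert space $\cH$. A vector $\xi$ belongs to $\dom(\cV_z)$ if $s\mapsto\cV_s\xi$ extends to a weakly continuous function on the closed horizontal strip between $0$ and $z$ that is analytic in the interior. Then $\cV_z\xi$ is the value of this extension at $z$, and $\cV_{s+z}\xi=\cV_s\cV_z\xi=\cV_z\cV_s\xi$ for real $s$. If $\cV_s=e^{isK}$ with $K$ self-adjoint, then $\cV_{-i/2}=e^{K/2}$ (see \cite{CZ76}). An operator $A$ is \emph{accretive} if $\Re\ip{\xi,A\xi}\geq 0$ for all $\xi\in\dom(A)$.

We need two standard lemmas, which are also used in \cite{VW26}.

\begin{lemma}\label{lem:core}
Every $(\cV_s)$-invariant subspace $D\subset\dom(\cV_z)$ that is dense in $\cH$ is a core for $\cV_z$.
\end{lemma}
\begin{proof}
Since $\norm{\cV_s}$ grows at most exponentially, $G_{n,z}=\sqrt{n/\pi}\int_\IR e^{-n(s-z)^2}\cV_s\,ds$ is bounded and $G_{n,0}\to 1$ strongly. By Cauchy's theorem, $G_{n,z}\xi=G_{n,0}\cV_z\xi$ for $\xi\in\dom(\cV_z)$. The closure of the graph of $\cV_z|_D$ is invariant under $\cV_s\oplus\cV_s$. Hence it contains $(G_{n,0}\xi,G_{n,z}\xi)$ for $\xi\in D$, and by continuity for all $\xi\in\cH$. If $\xi\in\dom(\cV_z)$, these pairs converge to $(\xi,\cV_z\xi)$.
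\end{proof}

\begin{lemma}\label{lem:strip}
Let $d\nu(t)=dt/\cosh 2\pi t$. If $f$ is entire and bounded on horizontal strips, then
\begin{equation*}
    f(0)=\int_\IR\big(f(t+i/4)+f(t-i/4)\big)\,d\nu(t).
\end{equation*}
\end{lemma}
\begin{proof}
Apply the residue theorem to $f(z)/\sinh 2\pi z$ between the lines $\IR\pm i/4$. The only pole is at $0$, with residue $f(0)/2\pi$, and $\sinh 2\pi(t\pm i/4)=\pm i\cosh 2\pi t$.
\end{proof}

\section{Bounded quantum Dirichlet forms}\label{sec:bdd}

In this section we show that the Dirichlet property (Lemma \ref{lem:Dirichlet}) and accretivity (Lemma \ref{lem:key}) are expressed by the same sesquilinear form, and then build the derivation from this form (Proposition \ref{prop:existence}).

\begin{definition}\label{def:calculus}
A \emph{calculus} $(\cH,\cJ,(\cV_s),\delta)$ consists of a correspondence $\cH$, an anti-unitary involution $\cJ$ and a strongly continuous group $(\cV_s)_{s\in\IR}$ on $\cH$, and a bounded operator $\delta\colon L^2(M)\to\cH$ such that, for $x,y\in M$, $\eta\in\cH$ and $s\in\IR$,
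\begin{enumerate}[(i)]
    \item the set $M\delta(L^2(M))M$ is total in $\cH$,
    \item $\cJ(x\eta y)=y^\ast(\cJ\eta)x^\ast$ and $\cV_s(x\eta y)=\sigma_s(x)(\cV_s\eta)\sigma_s(y)$,
    \item $\cV_s\cJ=\cJ\cV_s$,
    \item $\delta J=\cJ\delta$ and $\delta\Delta^{is}=\cV_s\delta$,
    \item $\delta(x\Omega y)=x\delta(\Omega y)+\delta(x\Omega)y$.
\end{enumerate}
Its \emph{form} is $\cE(a)=\norm{\delta(a)}^2$. By (v) and (iv), $\delta(\Omega)=0$ and $\cE\circ J=\cE$.
\end{definition}

The universal one-forms over $\cA$ are the elements of
\begin{equation*}
    N=\Big\{\sum\nolimits_j x_j\otimes y_j\in\cA\odot\cA\;\Big|\;\sum\nolimits_j x_jy_j=0\Big\}.
\end{equation*}
This is an $\cA$-bimodule under the outer multiplications, and $dx=1\otimes x-x\otimes 1$ defines a derivation $d\colon\cA\to N$. Every $u=\sum_jx_j\otimes y_j\in N$ equals $\sum_j x_j\,dy_j$. We write $\sigma_zu$ for $(\sigma_z\otimes\sigma_z)(u)\in N$. A bounded sesquilinear form $\cE$ on $L^2(M)$ induces a sesquilinear form on $M\odot M$ by
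\begin{equation*}
    p_\cE(x\otimes y,x'\otimes y')=-\cE(x'^\ast\Omega x,\,y'\Omega y^\ast).
\end{equation*}
We abbreviate $p_\cE(u,u)$ to $p_\cE(u)$.

The first lemma is a Hilbert space version of conditional complete negativity. The cut-down by $e$ in its proof is taken from \cite[Lemma 3.8]{VW26}.

\begin{lemma}\label{lem:Dirichlet}
A bounded quadratic form $\cE$ with $\cE(\Omega)=0$ and $\cE\circ J=\cE$ is a quantum Dirichlet form if and only if $p_\cE(u)\geq 0$ for all $u\in N$.
\end{lemma}
\begin{proof}
Note that $\cE^{(n)}(a,b)$ is real for $a,b\in P_n$. For $X,Y\in M_n(M)$, matrix multiplication gives
\begin{equation}\label{eq:matrix}
    \cE^{(n)}(X^\ast\Omega_nX,\,Y\Omega_nY^\ast)=-\sum_{r,s}p_\cE\Big(\sum\nolimits_jX_{rj}\otimes Y_{js}\Big).
\end{equation}

Let $\cE$ be a quantum Dirichlet form and $u=\sum_{j=1}^n x_j\otimes y_j\in N$. Let $X$ have first row $(x_j)$ and $Y$ first column $(y_j)$, all other entries being zero. Since $XY=0$, the elements $a=X^\ast\Omega_nX$ and $b=Y\Omega_nY^\ast$ of $P_n$ are orthogonal. Thus $(a-tb)_+=a$ and $\cE^{(n)}(a)\leq\cE^{(n)}(a-tb)$ for $t\geq0$. Differentiating at $t=0$, we get $p_\cE(u)=-\cE^{(n)}(a,b)\geq 0$.

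Conversely, let $p_\cE\geq 0$ on $N$. The inequality $p_\cE(\sum_jx_j\,dy_j)\geq 0$ extends from $x_j,y_j\in\cA$ to $x_j,y_j\in M$ by bounded strong$^\ast$ approximation. Hence \eqref{eq:matrix} is nonpositive whenever $XY=0$. Given $a=Ja$, approximate $a_+$ by vectors $X^\ast\Omega_nX$ and $a_-$ by vectors $Y\Omega_nY^\ast$. We may replace $X$ by $Xe$ and $Y$ by $(1-e)Y$, so that $XY=0$. It follows that $\cE^{(n)}(a_+,a_-)\leq 0$, and therefore $\cE^{(n)}(a_+)\leq\cE^{(n)}(a)$.
\end{proof}

The next lemma contains the identity \eqref{eq:intro}.

\begin{lemma}\label{lem:key}
Let $(\cH,\cJ,(\cV_s),\delta)$ be a calculus with form $\cE$. For $u=\sum_jx_j\otimes y_j\in N$ let $\hat u=\sum_j\sigma_{-i/4}(x_j)\delta(\iota(y_j))$. These vectors form a dense subspace $D$ of $\cH$, we have $\cV_z\hat u=\widehat{\sigma_zu}$ for all $z\in\IC$, and
\begin{align}
    p_\cE(u)&=2\Re\ip{\cV_{i/4}\hat u,\cV_{-i/4}\hat u},\label{eq:key}\\
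    \norm{\hat u}^2&=\int_\IR p_\cE(\sigma_tu)\,d\nu(t).\label{eq:norm}
\end{align}
\end{lemma}
\begin{proof}
Taking $u=x\,dy$, we see that $D$ is the span of $\cA\delta(\cA\Omega)$. It is dense by (i) and the identity
\begin{equation}\label{eq:right}
    x\delta(w\Omega)y=x\delta(w\Omega y)-xw\delta(\Omega y),\quad w,x,y\in\cA.
\end{equation}
The function $z\mapsto\widehat{\sigma_zu}$ is entire and bounded on horizontal strips, and by (ii) and (iv) it extends $s\mapsto\cV_s\hat u$. Thus $\cV_z\hat u=\widehat{\sigma_zu}$. In particular, by \eqref{eq:modular},
\begin{equation*}
    \xi:=\cV_{i/4}\hat u=\sum_jx_j\delta(y_j\Omega),\qquad
    \eta:=\cV_{-i/4}\hat u=\sum_j\sigma_{-i/2}(x_j)\delta(\Omega y_j)=-\sum_j\delta(\Omega x_j)y_j.
\end{equation*}
The last equality is (v), applied to $\sum_j\sigma_{-i/2}(x_j)\Omega y_j=\sum_j\Omega x_jy_j=0$. Again by (v),
\begin{equation*}
    p_\cE(u)=-\sum_{j,k}\big\langle x_k^\ast\delta(\Omega x_j)+\delta(x_k^\ast\Omega)x_j,\;y_k\delta(\Omega y_j^\ast)+\delta(y_k\Omega)y_j^\ast\big\rangle.
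\end{equation*}
The pairing of the two first summands contains the factor $\sum_kx_ky_k=0$, and that of the two second summands contains $\sum_jx_jy_j=0$. What remains is
\begin{align*}
    p_\cE(u)&=-\sum_{j,k}\Big(\ip{\delta(\Omega x_j)y_j,\,x_k\delta(y_k\Omega)}+\ip{y_k^\ast\delta(x_k^\ast\Omega),\,\delta(\Omega y_j^\ast)x_j^\ast}\Big)\\
    &=\ip{\eta,\xi}+\ip{\cJ\eta,\cJ\xi},
\end{align*}
which is \eqref{eq:key}. For $f(z)=\ip{\cV_{\bar z}\hat u,\cV_z\hat u}$ we obtain $f(t+i/4)+f(t-i/4)=p_\cE(\sigma_tu)$, and Lemma \ref{lem:strip} gives \eqref{eq:norm}.
\end{proof}

To construct a calculus, we read \eqref{eq:norm} as a definition.

\begin{proposition}\label{prop:existence}
Every bounded quantum Dirichlet form $\cE$ is the form of a calculus with $\norm{\cV_s}\leq e^{\pi\abs s}$.
\end{proposition}
\begin{proof}
Let $\cF(a,b)=\int_\IR\cE(\Delta^{it}a,\Delta^{it}b)\,d\nu(t)$, which is a bounded form. By Lemma \ref{lem:Dirichlet},
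\begin{equation*}
    p_\cF(u)=\int_\IR p_\cE(\sigma_tu)\,d\nu(t)\geq 0,\quad u\in N.
\end{equation*}
Let $\cH$ be the Hilbert space obtained from $(N,p_\cF)$ by separation and completion, and let $[u]$ be the image of $u$.

\emph{The group and the involution.} Since $\cosh 2\pi t\leq e^{2\pi\abs s}\cosh 2\pi(t-s)$, the formula $\cV_s[u]=[\sigma_su]$ defines a group on $\cH$ with $\norm{\cV_s}\leq e^{\pi\abs s}$. The anti-linear involution $(x\otimes y)^\dagger=-y^\ast\otimes x^\ast$ preserves $N$, commutes with $\sigma_s$ and interchanges the two arguments of $\cF$ in the definition of $p_\cF$. Hence $\cJ[u]=[u^\dagger]$ defines an anti-unitary involution satisfying (iii).

\emph{The actions.} For $u=\sum_jx_j\otimes y_j$ and $v=\sum_kx_k'\otimes y_k'$ in $N$, define a normal functional on $M$ by
\begin{equation*}
    \omega_{u,v}(w)=-\sum_{j,k}\cF(x_k'^\ast\,\iota(w^\ast)\,x_j,\;y_k'\Omega y_j^\ast).
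\end{equation*}
For $w\in\cA$ we have $\iota(w^\ast)=\sigma_{i/4}(w)^\ast\Omega=\Omega\sigma_{i/4}(w^\ast)$ by \eqref{eq:modular}, so that
\begin{equation*}
    \omega_{u,v}(w)=p_\cF(u,\sigma_{i/4}(w)v)=p_\cF(\sigma_{i/4}(w^\ast)u,v).
\end{equation*}
Thus $\omega_{u,u}(w^\ast w)=p_\cF(\sigma_{i/4}(w)u)\geq 0$ for $w\in\cA$. By density, $\omega_{u,u}$ is positive, with norm $\omega_{u,u}(1)=\norm{[u]}^2$. Consequently, $\ip{[u],\pi(w)[v]}=\omega_{u,v}(w)$ defines a normal unital positive map $\pi\colon M\to B(\cH)$. As $\pi(w)[v]=[\sigma_{i/4}(w)v]$ for $w\in\cA$, it is multiplicative on $\cA$, hence on $M$. Put $x\eta=\pi(x)\eta$ and $\eta y=\cJ\pi(y^\ast)\cJ\eta$. Then
\begin{equation}\label{eq:actions}
    x[u]=[\sigma_{i/4}(x)u],\qquad [u]y=[u\sigma_{-i/4}(y)],\qquad x,y\in\cA.
\end{equation}
So the two actions commute and satisfy (ii), first for $x,y\in\cA$ and then by normality for $x,y\in M$.

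\emph{The derivation.} Let $x\in\cA$. From $\cE(\Omega,\cdot)=0$ and $\cE\circ J=\cE$ we get $p_\cE(dx)=\cE(x\Omega,\Omega x)+\cE(\Omega x,x\Omega)$. By \eqref{eq:modular}, the function $f(z)=\cE(\iota(\sigma_{\bar z}(x)),\iota(\sigma_z(x)))$ therefore satisfies $f(t+i/4)+f(t-i/4)=p_\cE(\sigma_t\,dx)$, and Lemma \ref{lem:strip} gives
\begin{equation}\label{eq:energy}
    \cE(\iota(x))=\int_\IR p_\cE(\sigma_t\,dx)\,d\nu(t).
\end{equation}
Hence $\delta(\iota(x))=[dx]$ extends to a bounded operator with $\norm{\delta(a)}^2=\cE(a)$. It satisfies (iv) because $(dx)^\dagger=d(x^\ast)$ and $\sigma_s\,dx=d\sigma_s(x)$. For $x,y\in\cA$, the elements $x'=\sigma_{i/4}(x)$ and $y'=\sigma_{-i/4}(y)$ satisfy $\iota(x')=x\Omega$, $\iota(y')=\Omega y$ and $\iota(x'y')=x\Omega y$. So $d(x'y')=x'\,dy'+(dx')y'$ and \eqref{eq:actions} give (v) on $\cA$, and by density on $M$.

Finally, the vectors $[x\,dy]=\sigma_{-i/4}(x)\delta(\iota(y))$ are total and have continuous orbits under $(\cV_s)$. This proves (i) and strong continuity.
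\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 3.9]{VW26}}]\label{thm:bdd}
An operator $L$ on $L^2(M)$ generates a bounded quantum Dirichlet form if and only if $L=\delta^\ast\delta$ for a calculus $(\cH,\cJ,(\cV_s),\delta)$ with $\cV_{-i/2}$ accretive. In this case the following holds.
\begin{enumerate}[(a)]
    \item For every calculus $(\cH',\cJ',(\cV_s'),\delta')$ with $L=\delta'^\ast\delta'$ there is a unique unitary bimodule map $\Theta\colon\cH\to\cH'$ with $\Theta\delta=\delta'$. It satisfies $\Theta\cJ=\cJ'\Theta$ and $\Theta\cV_s=\cV_s'\Theta$ for all $s\in\IR$.
    \item $\cV_{-i/2}$ is positive self-adjoint if and only if $L$ and $\Delta$ commute strongly.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider any calculus, with form $\cE$. As $u$ runs through $N$, the vector $\xi=\cV_{i/4}\hat u$ runs through $D$, which is a core for $\cV_{-i/2}$ by Lemma \ref{lem:core}. By \eqref{eq:key}, $p_\cE(u)=2\Re\ip{\xi,\cV_{-i/2}\xi}$. Together with Lemma \ref{lem:Dirichlet}, this shows
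\begin{equation*}
    \cV_{-i/2}\text{ is accretive}\iff p_\cE\geq 0\text{ on }N\iff\cE\text{ is a quantum Dirichlet form}.
\end{equation*}
In view of Proposition \ref{prop:existence}, both implications of the first assertion follow.

(a) By \eqref{eq:norm}, the norm of $\hat u$ is the same in both calculi. Hence there is a unitary $\Theta$ with $\Theta(x\delta(a))=x\delta'(a)$ for $x\in\cA$ and $a\in\cA\Omega$. By \eqref{eq:right} and continuity, $\Theta(x\delta(a)y)=x\delta'(a)y$ for all $x,y\in M$ and $a\in L^2(M)$. All claims now follow from (i), (ii) and (iv).

(b) If $L$ commutes with all $\Delta^{is}$, then $p_\cE\circ\sigma_s=p_\cE$. By \eqref{eq:norm}, the group $(\cV_s)$ is unitary, so $\cV_{-i/2}$ is positive self-adjoint by Stone's theorem. Conversely, if $\cV_{-i/2}$ is symmetric, then $f(z)=\ip{\cV_{\bar z}\hat u,\cV_z\hat u}$ satisfies $f(z-i/2)=f(z)$. Being bounded on horizontal strips, $f$ is constant by Liouville's theorem. Thus $\cV_s$ is isometric, and $\Delta^{-is}L\Delta^{is}=\delta^\ast\cV_s^\ast\cV_s\delta=L$.
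\end{proof}

\begin{remark}\label{rem:example}
The Markov semigroup $(\Phi_t)$ on $M$, given by $\iota\circ\Phi_t=e^{-tL}\circ\iota$, need not be uniformly continuous when $L$ is bounded, contrary to a statement in \cite[Section 2.4]{VW26}. Let $M=B(\ell^2(\IN_0))$ act on the Hilbert--Schmidt operators, let $0<\lambda<1$ and $\Omega=c\sum_{j\geq0}\lambda^{2j}E_{jj}$ with a normalizing constant $c>0$. Put
\begin{equation*}
    h=\sum_{j\geq 1}\lambda^j(E_{0j}+E_{j0}),\qquad
    g=\frac12\sum_{j\geq1}\lambda^{4j}E_{00}+\sum_{j,k\geq 1}\frac{\lambda^{j+k}}{\lambda^{2j}+\lambda^{2k}}E_{jk}.
\end{equation*}
The coefficients in the last sum are at most $\lambda^{\abs{j-k}}$, so $La=ga+ag-hah$ defines a bounded self-adjoint operator. It satisfies $LJ=JL$ and $L\Omega=0$. For $\cE(a,b)=\ip{a,Lb}$ and $u=\sum_jx_j\otimes y_j\in N$ we have $p_\cE(u)=\ip{\Omega,w\Omega w^\ast}\geq 0$, where $w=\sum_jx_jhy_j$. Formula \eqref{eq:energy}, whose derivation does not need positivity of $\cE$, shows $L\geq 0$. So $\cE$ is a bounded quantum Dirichlet form by Lemma \ref{lem:Dirichlet}. However, $L\iota(E_{00})=\iota(x)$ would force $x_{jk}=-1$ for all $j,k\geq 1$. Thus $E_{00}$ is not in the domain of the generator of $(\Phi_t)$.
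\end{remark}

\section{Unbounded quantum Dirichlet forms}\label{sec:unbdd}

In this section $\cE$ is an arbitrary quantum Dirichlet form with generator $L$. We regard $\dom(\cE)$ as a Hilbert space with the form norm $(\norm a^2+\cE(a))^{1/2}$. Let $\cB$ be the set of $x\in\cA$ for which $z\mapsto\sigma_z(x)\Omega$ is an entire function into $\dom(\cE)$. Following \cite{VW26}, we write $\mathfrak A_\cE=\cB\Omega$ and denote the norm closure of $\cB$ by $A_\cE$.

Here we use Cipriani's correspondence between forms and semigroups \cite[Theorems 2.11, 2.12, 4.11]{Cip97}: The operators $e^{-tL}$ commute with $J$, fix $\Omega$, leave $\iota(M)$ invariant and, acting entrywise, preserve every $P_n$. Hence the bounded forms $\cE_m(a)=m\ip{a,a-e^{-L/m}a}$ satisfy $\cE_m^{(n)}(a_+,a_-)\leq 0$ and are quantum Dirichlet forms. They increase to $\cE$ by the spectral theorem. Let $(\cH_m,\cJ_m,(\cV^{(m)}_s),\delta_m)$ be their calculi from Proposition \ref{prop:existence}. Taking norms in (iv) and (v) and letting $m\to\infty$, we obtain
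\begin{equation}\label{eq:bounds}
    \cE(\Delta^{is}a)\leq e^{2\pi\abs s}\cE(a),\qquad
    \cE(x\Omega y)^{1/2}\leq\norm x\cE(\Omega y)^{1/2}+\cE(x\Omega)^{1/2}\norm y
\end{equation}
whenever $a$, $x\Omega$ and $\Omega y$ belong to $\dom(\cE)$.

\begin{lemma}\label{lem:Tomita}
The restriction of $(\Delta^{is})$ to $\dom(\cE)$ is a strongly continuous group, $\cB$ is a unital $\ast$-algebra invariant under all $\sigma_z$, and $\mathfrak A_\cE$ is dense in $\dom(\cE)$.
\end{lemma}
\begin{proof}
The form inner product with an element $b$ of the dense subspace $\dom(L)$ is $\ip{(1+L)b,\cdot\,}$. So a locally bounded function into $\dom(\cE)$ is weakly continuous, or entire, as soon as it has this property in $L^2(M)$. By the first bound in \eqref{eq:bounds}, $\Delta^{is}a\to a$ as $s\to0$ weakly in $\dom(\cE)$, and then in norm.

It also follows that $x\in\cA$ belongs to $\cB$ if and only if $z\mapsto\cE(\sigma_z(x)\Omega)$ is locally bounded. This condition is clearly stable under all $\sigma_z$. It is stable under products and adjoints by \eqref{eq:bounds} and the identities
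\begin{equation*}
    \sigma_z(xy)\Omega=\sigma_z(x)\Omega\sigma_{z+i/2}(y),\qquad\sigma_z(x^\ast)\Omega=J\sigma_{\bar z-i/2}(x)\Omega.
\end{equation*}

The operator $e^{-L}\colon L^2(M)\to\dom(\cE)$ is bounded with dense range, so $\iota(M)\cap\dom(\cE)\supset e^{-L}\iota(M)$ is dense in $\dom(\cE)$. For $\iota(x)\in\dom(\cE)$ let $x_n=\sqrt{n/\pi}\int_\IR e^{-ns^2}\sigma_s(x)\,ds\in\cA$. Then
\begin{equation*}
    \iota(\sigma_z(x_n))=\sqrt{n/\pi}\int_\IR e^{-n(s-z)^2}\Delta^{is}\iota(x)\,ds
\end{equation*}
is entire in $\dom(\cE)$. Thus $\iota(x_n)\in\mathfrak A_\cE$, and $\iota(x_n)\to\iota(x)$ in form norm.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 6.6]{VW26}}]\label{thm:unbdd}
There are a Hilbert space $\cH$ with commuting unital $\ast$-representations of $A_\cE$ and $A_\cE^{\mathrm{op}}$, an anti-unitary involution $\cJ$, a strongly continuous group $(\cV_s)$ with $\cV_{-i/2}$ accretive, and a closable operator $\delta\colon\mathfrak A_\cE\to\cH$ with the following properties. Conditions (i)--(iv) of Definition \ref{def:calculus} hold with $A_\cE$ and $\mathfrak A_\cE$ in place of $M$ and $L^2(M)$, condition (v) holds for $x,y\in\cB$, and
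\begin{equation*}
    \dom(\bar\delta)=\dom(\cE),\qquad\norm{\bar\delta(a)}^2=\cE(a).
\end{equation*}
\end{theorem}

Since $\mathfrak A_\cE=\cB\Omega=\Omega\cB$, condition (v) is the product rule on the Tomita algebra $\mathfrak A_\cE$, whose multiplication is $(x\Omega)(\Omega y)=x\Omega y$.

\begin{proof}
On the ultraproduct of the spaces $\cH_m$ along a free ultrafilter, define the actions of $M$ and the operators $\cJ$, $\cV_s$ and $\delta$ componentwise. This is possible because $\norm{\cV_s^{(m)}}\leq e^{\pi\abs s}$ and $\norm{\delta_m(a)}^2\nearrow\cE(a)$. The identities (ii)--(v) are inherited, and $\norm{\delta(a)}^2=\cE(a)$ for $a\in\mathfrak A_\cE$. As $\cE$ is closed, Lemma \ref{lem:Tomita} gives closability and the claims about $\bar\delta$.

Let $D=\lin\cB\delta(\mathfrak A_\cE)$ and $\cH=\overline D$. By \eqref{eq:right}, $D$ is a $\cB$-bimodule. So $\cH$ is invariant under $\cJ$, $\cV_s$ and both actions of $A_\cE$, and (i) holds. The orbit of $\xi=\sum_jx_j\delta(y_j\Omega)\in D$ has the entire extension
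\begin{equation*}
    \cV_z\xi=\sum_j\sigma_z(x_j)\delta(\sigma_z(y_j)\Omega).
\end{equation*}
In particular, $(\cV_s)$ is strongly continuous on $\cH$. The same formula holds for the components $\xi_m=\sum_jx_j\delta_m(y_j\Omega)$. Hence $\Re\ip{\xi,\cV_{-i/2}\xi}$ is the ultralimit of the numbers $\Re\ip{\xi_m,\cV^{(m)}_{-i/2}\xi_m}$, which are nonnegative by Theorem \ref{thm:bdd}. By Lemma \ref{lem:core}, $\cV_{-i/2}$ is accretive.
\end{proof}

\begin{remark}
Let $(V_s)$ be the restriction of $(\Delta^{is})$ to $\dom(\cE)$. The bounded operator $\bar\delta\colon\dom(\cE)\to\cH$ intertwines $(V_s)$ and $(\cV_s)$, hence also their analytic extensions. So the form inner product of $a\in\dom(V_{-i/2})$ with $V_{-i/2}a$ is $\ip{a,\Delta^{1/2}a}+\ip{\bar\delta(a),\cV_{-i/2}\bar\delta(a)}$, and $V_{-i/2}$ is accretive. This recovers \cite[Theorem 5.6]{VW26}.
\end{remark}

\end{document}
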